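\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\hF}{h_{\mathrm{Fal}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[A Short Proof of the CM Northcott Property]{A Short Proof of the CM Northcott Property for Faltings Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

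\begin{document}

\begin{abstract}
We give a short proof of two theorems of Mocz. The first says that an isogeny class of complex CM abelian varieties has only finitely many members of bounded Faltings height. The second, conditional on the conjectures of Colmez and Artin, says the same of all CM abelian varieties of a given dimension. In place of Kisin modules we use the logarithmic derivative of the Weil pairing and an index computation with lattices. The argument treats all CM types and all primes at once, and bounds the height below in terms of the degree of an isogeny.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we give a short proof of the Northcott property for CM abelian varieties discovered by Mocz \cite{Mocz}. The main step is a lower bound for the Faltings height of a CM abelian variety in terms of an elementary index, which measures how far the Hodge decomposition is from splitting its integral cohomology.

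For elliptic curves, the behavior of the height in an isogeny class was determined by Nakkajima and Taguchi \cite{NT} in the CM case and studied by Szpiro and Ullmo \cite{SU} in the non-CM case. In higher dimension, Mocz computes with the Kisin modules of CM $p$-divisible groups, treating unramified fields, ramified fields and products separately. Kisin and Mocz \cite{KM} later proved finiteness in the isogeny class of any abelian variety satisfying the Mumford--Tate conjecture. Their method, as described and extended to motives by Lin \cite{Lin}, averages slopes of Breuil--Kisin--Fargues modules over Galois orbits. It needs the size of the Galois image, a limiting argument at each fixed prime, and a separate argument with Fontaine--Laffaille modules at large primes. The proof below is confined to the CM case, and uses none of these tools. It also does not use $p$-divisible groups, the main theorem of complex multiplication, or Faltings' finiteness theorems.

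We write $\hF$ for the stable Faltings height, whose definition is recalled in Section \ref{height}. Every CM abelian variety over $\CC$ descends uniquely to $\overline{\QQ}$, so it has such a height. The first theorem is \cite[Theorem 1.1]{Mocz}, together with a rate of growth. Unlike the Northcott property in \cite{Faltings}, it puts no condition on fields of definition.

\begin{thm}[CM Northcott Property for Isogeny Classes]
\label{CMIsog}
Let $A_0$ be a CM abelian variety over $\CC$ of dimension $g$, and put $\kappa=(3g\cdot(2g)!)^{-2}$. There is a constant $C(A_0)$ such that every $B$ isogenous to $A_0$ admits an isogeny $\phi:A_0\to B$ with
$$\hF(B)\ge \kappa\log\deg\phi-C(A_0).$$
In particular, for each $C$, the isogeny class of $A_0$ contains only finitely many isomorphism classes of height less than $C$.
\end{thm}

The second is the main theorem of \cite{Mocz} (Theorem 1.4 there), with the same hypotheses. The two conjectures are stated in Section \ref{ColmezSect}.

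\begin{thm}[CM Northcott Property]
\label{CMNorth}
Assume the Colmez conjecture and the Artin conjecture. For every $g\ge1$ and every $C$, only finitely many isomorphism classes of $g$-dimensional CM abelian varieties over $\CC$ have Faltings height less than $C$.
\end{thm}

The idea is as follows. By Faltings' isogeny formula, a lower bound for $\hF(A/H)$ is an upper bound for the module of invariant differentials of $H\subseteq A[n]$. Each character of $A[n]$ which is trivial on $H$ has a logarithmic derivative which vanishes on $H$, and so gives a relation in that module. Because $A$ has complex multiplication, these relations can be counted using the Hodge projector, which is defined over a fixed number field. The only further input is that logarithmic derivatives of characters nearly span the invariant differentials of $A[n]$. We need this for the \emph{fixed} variety $A$ alone, so the field of definition of $H$ never enters the estimates.

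Several of the ingredients are known. The logarithmic derivative is the Hodge--Tate map at finite level. Lemma \ref{cokernel} is a weak form of bounds of Faltings \cite{FaltingsHT} and Fargues \cite{Fargues} for its cokernel, and our direct proof adapts ideas of Fontaine \cite{Fontaine} and Coleman \cite{Coleman}. Integral structures coming from the Hodge--Tate comparison are also used to study heights in \cite{PST}. Our use of complex conjugation in Lemma \ref{index} corresponds to the pairing of conjugate places in \cite{KM,Lin}. The passage from Theorem \ref{CMIsog} to Theorem \ref{CMNorth} follows Mocz's plan, which combines Colmez's lower bound \cite{Colmez2} with her observation that maximal orders minimize the height. We derive the latter from R\'emond's parallelogram inequality \cite{Remond}, and we include proofs of what we need from both \cite{Colmez2} and \cite{Remond}. The exact height formulas in dimensions $1$ and $2$ which also appear in \cite{Mocz} are not needed for finiteness, and we do not address them.

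Section 2 collects the facts about the Faltings height. Section 3 describes a CM isogeny class by lattices and introduces the index. Section 4, which is the core of the argument, bounds the height below by this index. Section 5 deduces the two theorems.

\section{Faltings height}

\subsection{Stable Faltings height}
\label{height}

Fields of definition will always be number fields inside $\CC$. For a number field $K$ with discriminant $d_K$ and a finite $\OO_K$-module $X$, put
$$\ell(X)=\frac{\log\#X}{[K:\QQ]}.$$
This is unchanged if we replace $K$ by a finite extension $L$ and $X$ by $X\otimes_{\OO_K}\OO_L$. For a commutative group scheme $\mathcal{G}$ over $\OO_K$ with zero section $s$, we write $\omega_{\mathcal{G}}=s^*\Omega^1_{\mathcal{G}/\OO_K}$ for the module of invariant differentials.

\begin{defn}
Let $A$ be the generic fiber of an abelian scheme $\mathcal{A}/\OO_K$ of relative dimension $g$. Its \textbf{Faltings height} is
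$$\hF(A)=\frac{1}{[K:\QQ]}\widehat{\deg}\Bigl(\bigwedge\nolimits^g\omega_{\mathcal{A}}\Bigr),$$
for the metrics $\|\eta\|_\sigma^2=(2\pi)^{-g}\bigl|\int_{A^\sigma(\CC)}\eta\wedge\overline{\eta}\bigr|$ at the embeddings $\sigma:K\to\CC$.
\end{defn}

The height is invariant under extension of $K$ and additive on products. Every abelian variety in this paper has good reduction everywhere over some number field, so this definition suffices. Homomorphisms extend uniquely to the abelian schemes, and the extension of an isogeny has finite flat kernel.

\begin{lem}[{Faltings Isogeny Lemma, \cite[Lemma 5]{Faltings}}]
\label{FaltingsIsog}
If $\mathcal{A}\to\mathcal{B}$ is an isogeny of abelian schemes over $\OO_K$ of degree $n$ with kernel $\mathcal{H}$, then
$$\hF(B)=\hF(A)+\tfrac12\log n-\ell(\omega_{\mathcal{H}}).$$
\end{lem}

The rest of this section is needed only for Theorem \ref{CMNorth}.

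\begin{lem}[Parallelogram Inequality, \cite{Remond}]
\label{parallelogram}
For finite subgroups $H_1,H_2\subseteq A(\overline{\QQ})$,
$$\hF(A/(H_1+H_2))+\hF(A/(H_1\cap H_2))\le \hF(A/H_1)+\hF(A/H_2).$$
\end{lem}
\begin{proof}
We may enlarge $K$ and, dividing by $H_1\cap H_2$, assume that $H_1\cap H_2=0$. Let $\mathcal{H}$ and $\mathcal{H}'$ be the kernels over $\OO_K$ of $A\to A/H_1$ and of $A/H_2\to A/(H_1+H_2)$. The isogeny $A\to A/H_2$ induces a map $\mathcal{H}\to\mathcal{H}'$ which is an isomorphism on generic fibers. So the affine ring of $\mathcal{H}'$ is a suborder of that of $\mathcal{H}$, and its discriminant is a multiple of the discriminant of $\mathcal{H}$. The discriminant of a finite flat commutative group scheme $\mathcal{G}$ of order $n$ has norm $(\#\omega_{\mathcal{G}})^n$ (see \cite[Appendice]{Raynaud}). Hence $\ell(\omega_{\mathcal{H}})\le\ell(\omega_{\mathcal{H}'})$, and we conclude by applying Lemma \ref{FaltingsIsog} to $\mathcal{H}$ and $\mathcal{H}'$.
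\end{proof}

\subsection{Colmez Conjecture}
\label{ColmezSect}

The terminology of complex multiplication is recalled in Section \ref{CMdefs}. Let $E$ be a CM field of degree $2g$ with CM type $\Phi$. Let $F\subseteq\CC$ be its Galois closure and $G=\Gal(F/\QQ)$. For an irreducible character $\chi$ of $G$, let $f_\chi$ be its Artin conductor and put
$$c_\chi=\frac{1}{\#G}\sum_{\sigma\in G}\#(\Phi\cap\sigma\Phi)\,\overline{\chi(\sigma)}.$$

\begin{conj}[Colmez Conjecture, \cite{Colmez}]
\label{colmez}
Every abelian variety $A$ with CM by $(\OO_E,\Phi)$ satisfies
$$\hF(A)=-\sum_\chi c_\chi\left(\frac{L'(0,\chi)}{L(0,\chi)}+\frac12\log f_\chi\right)+\frac g2\log2\pi.$$
\end{conj}

The \emph{Artin conjecture} asserts that $L(s,\chi)$ is entire for every non-trivial irreducible Artin character $\chi$. The two conjectures enter only through the following bound.

\begin{prop}[Lower Bound for Maximal Orders, after \cite{Colmez2}]
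\label{colmezbound}
Assume both conjectures. For each $g$ there are constants $a,b>0$ such that every simple abelian variety $A$ of dimension at most $g$ with CM by a maximal order $\OO_E$ satisfies
$$\hF(A)\ge a\sum_{p\mid d_E}\log p-b.$$
\end{prop}
\begin{proof}
Implied constants depend only on $g$. Let $\mathbf{1}_\Phi$ be the indicator function of $\Phi$ in the permutation representation $\CC^{\Hom(E,\CC)}$ of $G$, and let $P_\chi$ be the orthogonal projector onto the $\chi$-isotypic part. Since $\#(\Phi\cap\sigma\Phi)=\langle\sigma\mathbf{1}_\Phi,\mathbf{1}_\Phi\rangle$, we have
$$c_\chi=\|P_\chi\mathbf{1}_\Phi\|^2/\chi(1)\ge0.$$
As $G$ is a permutation group on at most $2g$ letters, the $c_\chi$ lie in a finite set depending only on $g$. The characters with $c_\chi>0$ are the constituents of the representation generated by $\mathbf{1}_\Phi$, which is faithful because $\Phi$ is primitive. So each prime dividing $d_E$ divides $f_\chi$ for some $\chi$ with $c_\chi>0$. Complex conjugation $\iota$ is central in $G$, and $\mathbf{1}_\Phi+\iota\mathbf{1}_\Phi$ is constant, so each non-trivial $\chi$ with $c_\chi>0$ is odd. It therefore suffices to prove, for odd irreducible $\chi$, that
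\begin{equation}
\label{Lbound}
-\re\frac{L'(0,\chi)}{L(0,\chi)}-\frac12\log f_\chi\ge\frac16\log f_\chi-O(1).
\end{equation}

Put $\xi(s)=f_\chi^{s}\bigl(\pi^{-s/2}\Gamma(\frac{s+1}{2})\bigr)^{2\chi(1)}L(s,\chi)L(s,\overline{\chi})$. This function is real on the real line and satisfies $\xi(s)=\xi(1-s)$. Hence the left side of \eqref{Lbound} equals $\frac12\frac{\xi'}{\xi}(1)+O(1)$. By the Artin conjecture, $\xi$ is entire of order $1$, with zeros in the strip $0<\re s<1$. Hadamard factorization and the functional equation give, for real $s\ge1$,
$$\frac{\xi'}{\xi}(s)=\sum_{\xi(\rho)=0}\re\frac{1}{s-\rho}$$
(see \cite[Theorem 5.6]{IK}). The zeros are symmetric under $\rho\mapsto1-\overline{\rho}$. If $\rho=\beta+i\gamma$, the terms for $\rho$ and $1-\overline{\rho}$ add up, at $s=1$ and $s=2$ respectively, to
\begin{align*}
\frac{1-\beta}{(1-\beta)^2+\gamma^2}+\frac{\beta}{\beta^2+\gamma^2}&\ge\frac{1}{1+\gamma^2},\\
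\frac{2-\beta}{(2-\beta)^2+\gamma^2}+\frac{1+\beta}{(1+\beta)^2+\gamma^2}&\le\frac{3}{1+\gamma^2}.
\end{align*}
Thus $\frac{\xi'}{\xi}(1)\ge\frac13\frac{\xi'}{\xi}(2)$. The Euler product gives $\frac{\xi'}{\xi}(2)=\log f_\chi+O(1)$, and \eqref{Lbound} follows.
\end{proof}

\section{Complex Multiplication}

\subsection{CM Abelian Varieties}
\label{CMdefs}

A complex abelian variety $A$ of dimension $g$ is \textbf{CM} if $\mathrm{End}(A)\otimes\QQ$ contains a product $E$ of CM fields with $[E:\QQ]=2g$. We use the following classical facts, for which see \cite{ST}, \cite{SerreTate} or \cite[Chapter 1]{CCO}.

\begin{enumerate}
\item $A$ has a model with good reduction everywhere over some number field.
\item $H^1(A(\CC),\QQ)$ is free of rank $1$ over $E$. The characters by which $E$ acts on $H^{1,0}$ form a \textbf{CM type} $\Phi$, meaning that $\Hom(E,\CC)=\Phi\sqcup\overline{\Phi}$. The pair $(E,\Phi)$ determines $A$ up to isogeny.
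\item $A$ is isogenous to a product of simple CM abelian varieties. If $A$ is simple, then $E$ is a field and $\Phi$ is \textbf{primitive}: its Galois translates separate the points of $\Hom(E,\CC)$.
\end{enumerate}

We say that $A$ has \textbf{CM by $(\OO_E,\Phi)$} if the maximal order $\OO_E$ lies in $\mathrm{End}(A)$.

\subsection{Lattices in an Isogeny Class}
\label{lattices}

Fix a CM abelian variety $A_0$ of dimension $g$, not necessarily simple, with $E$ and $\Phi$ as above. Let $V=H^1(A_0(\CC),\QQ)$. Each lattice $M\subseteq V$ is, as a Hodge structure, the integral $H^1$ of an abelian variety $A_M$, and every abelian variety isogenous to $A_0$ is of this form. An inclusion $M\subseteq N$ comes from an isogeny $A_N\to A_M$ of degree $[N:M]$. If $u$ is an automorphism of the Hodge structure $V$, then $A_{uM}\simeq A_M$.

Let $F\subseteq\CC$ be the field generated by the images of all homomorphisms $E\to\CC$. It is Galois over $\QQ$, of degree $q\le(2g)!$. The indicator function of $\Phi$ is an idempotent
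$$e\in F^{\Hom(E,\CC)}=E\otimes_\QQ F,$$
which acts on $V\otimes\CC$ as the projector onto $H^{1,0}$ along $H^{0,1}$. Complex conjugation on $F$ sends $e$ to $\overline{e}=1-e$. Choose a $\ZZ$-basis $z_1,\ldots,z_q$ of $\OO_F$ and an integer $\Delta\ge1$ such that
\begin{equation}
\label{coordinates}
\Delta e=\sum_{i=1}^q r_i\otimes z_i\qquad\text{with } r_i\in\OO_E,
\end{equation}
and put $R=\ZZ[r_1,\ldots,r_q]\subseteq\OO_E$. This ring may have smaller rank than $\OO_E$. Working with it lets us treat non-simple varieties together with simple ones.

\begin{lem}
\label{reduction}
There is a finite set $\mathcal{N}$ of $R$-stable lattices in $V$ such that every abelian variety isogenous to $A_0$ is isomorphic to some $A_M$ with $RM\in\mathcal{N}$.
\end{lem}
\begin{proof}
The algebra $R\otimes\QQ\subseteq E$ is a product of number fields. By the Jordan--Zassenhaus theorem \cite[Theorem 26.4]{Reiner}, the $R$-stable lattices in $V$ fall into finitely many isomorphism classes of $R$-modules. Let $\mathcal{N}$ be a set of representatives. For any lattice $M$ there is then an $R$-linear automorphism $u$ of $V$ with $R(uM)=u(RM)\in\mathcal{N}$. By \eqref{coordinates}, $u$ commutes with $e$. So $u$ preserves the Hodge structure, and $A_{uM}\simeq A_M$.
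\end{proof}

For a lattice $M$ and a number field $K$ we abbreviate $M\otimes_\ZZ\OO_K$ to $M_K$.

\begin{defn}
The \textbf{splitting index} of a lattice $M\subseteq V$ is the positive integer
$$D(M)=[\,eM_F\oplus\overline{e}M_F:M_F\,].$$
\end{defn}

\begin{lem}
\label{index}
Let $M\subseteq N$ be lattices in $V$. Then:
\begin{enumerate}
\item $[RM:M]\le D(M)^{4g^2q}$;
\item $\displaystyle\frac12\log[N:M]-\ell(eN_F/eM_F)=\frac{1}{2q}\log\frac{D(M)}{D(N)}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $D=D(M)$, so that $DeM_F\subseteq M_F$. For $m\in M$, the element $D\Delta e(m\otimes1)=\sum_i Dr_im\otimes z_i$ lies in $M_F=\bigoplus_iM\otimes z_i$. Hence $Dr_iM\subseteq M$ for all $i$. Each $r_i$ is a root of a monic integer polynomial of degree $2g$, so $R$ is spanned by monomials in the $r_i$ of degree at most $2gq$. Thus $D^{2gq}$ kills the group $RM/M$, which is generated by $2g$ elements.

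(2) Computing the index of $M_F$ in $eN_F\oplus\overline{e}N_F$ in two ways gives
$$D(N)\,[N:M]^q=[eN_F:eM_F]\,[\overline{e}N_F:\overline{e}M_F]\,D(M).$$
Complex conjugation shows that the first two factors on the right are equal. Now take logarithms and divide by $2q$.
\end{proof}

\section{Differential Computations}

\subsection{Logarithmic Derivatives of Characters}
\label{dlogsect}

Let $\mathcal{A}/\OO_K$ be any abelian scheme of relative dimension $g$, with dual $\mathcal{A}^\vee$. For $n\ge1$, consider the Weil pairing
$$w:\mathcal{A}[n]\times\mathcal{A}^\vee[n]\to\mu_n\subseteq\mathbb{G}_m.$$
Let $L/K$ be a finite extension over which the points of $A[n]$ and $A^\vee[n]$ are rational, and put $\omega=\omega_{\mathcal{A}}\otimes_{\OO_K}\OO_L$. The module of invariant differentials of $\mathcal{A}[n]$ over $\OO_L$ is $\omega/n\omega$.

Each $y\in A^\vee[n](L)$ extends to an $\OO_L$-point of $\mathcal{A}^\vee[n]$, and so defines a character $w(\cdot,y)$ of $\mathcal{A}[n]$ over $\OO_L$. The pullback of $dt/t$ along this character is an invariant differential $\alpha(y)$, which is additive in $y$. We obtain an $\OO_L$-linear map
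$$\alpha:A^\vee[n](L)\otimes_\ZZ\OO_L\to\omega/n\omega.$$

\begin{lem}
\label{cokernel}
We have
$$\ell(\coker\alpha)\le g\,\frac{\log|d_K|}{[K:\QQ]}+g\sum_{p\mid n}\frac{\log p}{p-1}.$$
\end{lem}
\begin{proof}
The cokernel is killed by $n$ and is locally generated by $g$ elements. Let $(\OO,\mathfrak{m})$ be the localization of $\OO_L$ at a prime above some $p\mid n$. Let $v$ be its valuation, normalized by $v(p)=1$, and let $\mathfrak{o}=\OO\cap K$. Writing $\mathfrak{d}$ for differents, put
$$\delta=v(\mathfrak{d}_{K/\QQ})+\frac{1}{p-1}.$$
It suffices to show that $\coker\alpha\otimes\OO$ is killed by an element of valuation at most $\delta$, since the lemma then follows by summing over the primes. If $v(n)\le\delta$, then $n$ is such an element. So assume $v(n)>\delta$.

\emph{Step 1: the differential of a root of unity.} Recall that $\Omega=\Omega^1_{\OO/\mathfrak{o}}$ is a cyclic $\OO$-module with annihilator $\mathfrak{d}_{L/K}\OO$ \cite[Chapter III, \S7]{Serre}. Let $\lambda$ be the length of $\OO$-modules, normalized by $\lambda(\OO/\mathfrak{a})=v(\mathfrak{a})$. Let $\zeta\in L$ be a primitive $n$th root of unity, and write $\dlog\zeta=d\zeta/\zeta$. Since $\Omega/\OO\,d\zeta$ is a quotient of $\Omega^1_{\OO/\ZZ[\zeta]}$, transitivity of the different gives
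\begin{align*}
\lambda(\OO\dlog\zeta)&\ge v(\mathfrak{d}_{L/K})-v(\mathfrak{d}_{L/\QQ(\zeta)})\\
&=v(\mathfrak{d}_{\QQ(\zeta)/\QQ})-v(\mathfrak{d}_{K/\QQ})=v(n)-\delta>0.
\end{align*}
Let $\theta$ generate the $n$-torsion submodule of $\Omega$, so that $\lambda(\OO\theta)\le v(n)$. As $n\dlog\zeta=0$, we can write $\dlog\zeta=\tau\theta$ with $\tau\in\OO$. Since $\tau\theta\ne0$,
\begin{equation}
\label{tau}
\mathrm{Ann}(\theta)\subseteq\tau\mathfrak{m}\qquad\text{and}\qquad v(\tau)=\lambda(\OO\theta)-\lambda(\OO\dlog\zeta)\le\delta.
\end{equation}
We will show that $\tau$ kills $\coker\alpha\otimes\OO$.

\emph{Step 2: the differential of the Weil pairing.} Choose bases $\eta_1,\ldots,\eta_g$ and $\eta_1',\ldots,\eta_g'$ for the invariant differentials of $\mathcal{A}$ and $\mathcal{A}^\vee$ over $\mathfrak{o}$. Let $S$ be the affine ring of $\mathcal{A}[n]\times\mathcal{A}^\vee[n]$ over $\mathfrak{o}$. Then $w\in S^\times$, and $\Omega^1_{S/\mathfrak{o}}$ is free over $S/nS$ on the $\eta_k$ and $\eta_k'$. Write
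$$\frac{dw}{w}=\sum_k a_k\eta_k+\sum_k a_k'\eta_k',\qquad a_k,a_k'\in S/nS.$$
Let $x$ and $y$ be $\OO$-points of $\mathcal{A}[n]$ and $\mathcal{A}^\vee[n]$. Restricting to $\mathcal{A}[n]\times\{y\}$ and taking differentials relative to $\OO$, we find $\sum_ka_k(\cdot,y)\eta_k=\alpha(y)$. So $a_k(x,y)\in\OO/n\OO$ is the $k$th coordinate of $\alpha(y)$, and does not depend on $x$. Choose a lift $a_k(y)\in\OO$. By symmetry $a_k'(x,y)$ does not depend on $y$, and we choose a lift $a_k'(x)\in\OO$.

The elements $x^*\eta_k$ and $y^*\eta_k'$ of $\Omega$ are killed by $n$, so they equal $b_k(x)\theta$ and $b_k'(y)\theta$ for some $b_k(x),b_k'(y)\in\OO$. Pulling $dw/w$ back along the $\mathfrak{o}$-algebra map $S\to\OO$ defined by $(x,y)$ gives the following identity in $\Omega$:
\begin{equation}
\label{leibniz}
\dlog w(x,y)=\sum_k\bigl(b_k(x)a_k(y)+a_k'(x)b_k'(y)\bigr)\,\theta.
\end{equation}

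\emph{Step 3: dual bases.} The Weil pairing is perfect, so there are points $x_1,\ldots,x_{2g}$ and $y_1,\ldots,y_{2g}$ with $w(x_i,y_i)=\zeta$ and $w(x_i,y_j)=1$ for $i\ne j$. Let $P$ and $Q$ be the $2g\times2g$ matrices whose $i$th row and $j$th column, respectively, are
$$\bigl(b_1,\ldots,b_g,a_1',\ldots,a_g'\bigr)(x_i)\qquad\text{and}\qquad\bigl(a_1,\ldots,a_g,b_1',\ldots,b_g'\bigr)(y_j).$$
By \eqref{leibniz}, the entries of $PQ-\tau I$ kill $\theta$. By \eqref{tau}, it follows that $PQ=\tau U$ with $U\equiv I\pmod{\mathfrak{m}}$, so $U\in\mathrm{GL}_{2g}(\OO)$. The matrices are square and $\tau\neq0$, so $(U^{-1}P)Q=\tau I$ implies $Q(U^{-1}P)=\tau I$. Thus the span of the columns of $Q$ contains $\tau\OO^{2g}$. Projecting to the first $g$ coordinates, we see that the span of the $\alpha(y_j)$ contains $\tau(\omega/n\omega\otimes\OO)$.
\end{proof}

\subsection{The Height Inequality}

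We return to the notation of Section \ref{lattices}.

\begin{prop}
\label{key}
Let $N\subseteq V$ be an $R$-stable lattice. There is a constant $C_N$ such that, for every $n\ge1$ and every sublattice $M\subseteq N$ of index $n$,
$$\hF(A_M)\ge\frac{1}{2q}\log D(M)-g\sum_{p\mid n}\frac{\log p}{p-1}-C_N.$$
\end{prop}
\begin{proof}
Choose a number field $K\supseteq F$ over which $A=A_N$ and its $R$-action are defined, and such that $A$ extends to an abelian scheme $\mathcal{A}/\OO_K$. This choice does not depend on $M$. Given $M$, let $L$ and $\omega$ be as in Section \ref{dlogsect}. The isogeny $A\to A_M$ is defined over $L$. Let $\mathcal{H}\subseteq\mathcal{A}[n]$ be its kernel over $\OO_L$, so that $\omega_{\mathcal{H}}$ is a quotient of $\omega/n\omega$.

Writing $*$ for dual lattices, we have $A[n](\CC)=\frac1nN^*/N^*$ and $\mathcal{H}(\CC)=M^*/N^*$. An element $m\in N$ defines the character $x\mapsto\exp(2\pi i\langle x,m\rangle)$ of $A[n]$, and this identifies $N/nN$ with $A^\vee[n](L)$. So we may regard $\alpha$ as a map
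$$\alpha:N_L\to\omega/n\omega,$$
with the same cokernel as before. It is $R\otimes\OO_L$-linear, because an element of $R$ acts on $N$, on characters and on differentials by pullback along the same endomorphism of $\mathcal{A}$. Let $\psi:N_L\to\omega_{\mathcal{H}}$ be the map induced by $\alpha$, and let $N'=N_L\cap\ker e$. We make two observations.

\begin{enumerate}
\item \emph{We have $\psi(M_L)=0$.} The character defined by $m\in M$ is trivial on the generic fiber of $\mathcal{H}$, hence on $\mathcal{H}$ by flatness.

\item \emph{We have $\ell(\psi(N'))\le g\log\Delta$.} The element $\Delta e\in R\otimes\OO_L$ kills $N'$. It acts on $\omega$ as multiplication by $\Delta$, since $\omega\subseteq\omega\otimes_{\OO_L}\CC=H^{1,0}$. So $\alpha(N')$ lies in the $\Delta$-torsion of $\omega/n\omega$, which has at most $\Delta^{g[L:\QQ]}$ elements.
\end{enumerate}

By (1), $\psi(N_L)/\psi(N')$ is a quotient of $N_L/(M_L+N')\simeq eN_L/eM_L$, and the latter is $(eN_F/eM_F)\otimes_{\OO_F}\OO_L$. Also $\coker\psi$ is a quotient of $\coker\alpha$. With (2), this gives
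$$\ell(\omega_{\mathcal{H}})\le\ell(\coker\alpha)+\ell(eN_F/eM_F)+g\log\Delta.$$
Lemma \ref{FaltingsIsog} and Lemma \ref{index}(2) now yield
$$\hF(A_M)\ge\hF(A_N)+\frac{1}{2q}\log\frac{D(M)}{D(N)}-\ell(\coker\alpha)-g\log\Delta,$$
and we conclude by Lemma \ref{cokernel}.
\end{proof}

\begin{exmp}
Let $g=1$, identify $V$ with $E$, and take $N=\OO_E$ and $M=\ZZ+n\OO_E$. Then $eM_F=eN_F$, and the proposition reads
$$\hF(A_M)\ge\frac12\log n-\sum_{p\mid n}\frac{\log p}{p-1}-O_E(1).$$
The main term agrees with that of the exact formula in \cite{NT}.
\end{exmp}

\section{Main Theorems}

\subsection{Isogeny Classes}

\begin{proof}[Proof of Theorem \ref{CMIsog}]
Implied constants depend only on $A_0$. Let $B$ be isogenous to $A_0$. By Lemma \ref{reduction}, $B\simeq A_M$ for a lattice $M$ such that $N=RM$ lies in the finite set $\mathcal{N}$. Put $n=[N:M]$. Proposition \ref{key} and Lemma \ref{index}(1) give
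$$\hF(B)\ge\frac{\log n}{8g^2q^2}-g\sum_{p\mid n}\frac{\log p}{p-1}-O(1).$$
For every integer $T\ge1$,
$$\sum_{p\mid n}\frac{\log p}{p-1}\le\sum_{p\le T}\frac{\log p}{p-1}+\frac{\log n}{T}.$$
Taking $T=72g^3q^2$, we obtain
$$\hF(B)\ge\frac{\log n}{9g^2q^2}-O(1)\ge\kappa\log n-O(1).$$
Fix an isogeny $A_0\to A_N$ for each $N\in\mathcal{N}$. Its composite $\phi$ with $A_N\to A_M\simeq B$ satisfies $\log\deg\phi=\log n+O(1)$, which proves the inequality. Finiteness follows because $A_0$ has only finitely many subgroups of each order.
\end{proof}

\begin{cor}
\label{minimum}
The height attains a minimum on the isogeny class of $A_0$, and it does so at $A_M$ for some $\OO_E$-stable lattice $M$.
\end{cor}
\begin{proof}
The minimum exists by Theorem \ref{CMIsog}. Call $M$ \emph{minimal} if $A_M$ attains it. Lemma \ref{parallelogram}, applied to the kernels of $A_{M+M'}\to A_M$ and $A_{M+M'}\to A_{M'}$, says that
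$$\hF(A_{M\cap M'})+\hF(A_{M+M'})\le\hF(A_M)+\hF(A_{M'}).$$
Hence a sum of two minimal lattices is minimal. If $M$ is minimal and $u\in E^\times$, then $uM$ is minimal, since $A_{uM}\simeq A_M$. Now $\OO_E$ is spanned over $\ZZ$ by finitely many elements $u_i\in E^\times$: take $1$ together with the translates of a $\ZZ$-basis by a large integer. So if $M$ is minimal, so is $\OO_EM=\sum_iu_iM$.
\end{proof}

\subsection{CM Northcott Property}

\begin{proof}[Proof of Theorem \ref{CMNorth}]
Let $B$ be a CM abelian variety of dimension $g$ with $\hF(B)<C$. It is isogenous to a product $A_0$ of simple CM abelian varieties, of types $(E_1,\Phi_1),\ldots,(E_t,\Phi_t)$ with $t\le g$. Apply Corollary \ref{minimum} with $E=\prod_jE_j$. An $\OO_E$-stable lattice is the direct sum of its images under the primitive idempotents of $\OO_E$. So the resulting variety of minimal height is a product $\prod_jA_j$, where $A_j$ is simple with CM by $(\OO_{E_j},\Phi_j)$. By Proposition \ref{colmezbound},
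$$C>\hF(B)\ge\sum_{j=1}^t\hF(A_j)\ge a\sum_{j=1}^t\sum_{p\mid d_{E_j}}\log p-gb.$$
Thus each $E_j$ has degree at most $2g$ and is unramified outside a finite set of primes depending only on $g$ and $C$. By Hermite's theorem there are finitely many such fields, and each has finitely many CM types. Hence $B$ lies in one of finitely many isogeny classes. By Theorem \ref{CMIsog}, each of these contains only finitely many isomorphism classes of height less than $C$.
\end{proof}

\end{document}
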